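\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\W}{\mathsf{W}}
\newcommand{\Le}{\mathsf{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\Cy}{\mathrm{Cy}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\To}{\Rightarrow}
\newcommand{\Tos}{\Rightarrow^{*}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\PSPACE}{\textup{\textsf{PSPACE}}}

\title{The word problem for planar linearly distributive and\\ $*$-autonomous categories is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

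\begin{abstract}
Equality of planar string diagrams in a free monoidal category can be decided in polynomial time. We show that a second tensor product makes planar equality \PSPACE-complete, with no symmetry and no generators at all. This determines the complexity of the word problem for the initial linearly distributive category and for free non-symmetric and cyclic $*$-autonomous categories, and of proof equivalence in cyclic multiplicative linear logic. Equal proofs of a sequent of size $N$ can be $2^{\Omega(N^{1/3})}$ exchange moves apart. We also give a polynomial-time algorithm for free biclosed monoidal categories, which locates the boundary between the tractable and the intractable cases.
\end{abstract}

\section*{Introduction}

\subsection*{Motivation and summary}

A proof assistant for diagrammatic reasoning has to recognize when two diagrams are equal for purely structural reasons. For monoidal categories, Delpeuch and Vicary~\cite{DV22} showed that this takes quadratic time, and that right exchanges normalize a connected diagram in a cubic number of moves. They presented this as the first step towards a complexity theory for the richer calculi used in applications. The known obstacles to that programme come from crossing wires: braided monoidal categories are at least as hard as unknotting~\cite{DV21}, and symmetric $*$-autonomous categories are \PSPACE-complete~\cite{HH16}. One might therefore hope that structural equality stays tractable as long as the diagrams remain in the plane.

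The natural test is the planar calculus with two tensor products, $\otimes$ and $\parr$. It describes linearly distributive categories~\cite{CS97} and, once duals are added, non-symmetric $*$-autonomous categories~\cite{Bar95}, also called Grothendieck--Verdier categories~\cite{BD13}. These model non-commutative linear logic, and they include categories of bimodules and representation categories of vertex operator algebras. Without units, every formal diagram of associators and distributors commutes~\cite{DP04,DRS26}. With units this fails. Equality has been known to be decidable since 1999~\cite{Sch99}, but to our knowledge no hardness result and no efficient algorithm has been given.

We prove the following. The size of a sequent is its number of symbols.
\begin{itemize}
\item Given two parallel terms built only from units, associators, unitors and distributors, it is \PSPACE-hard to tell whether they are equal in every linearly distributive category, or differ in some cyclic $*$-autonomous category (Theorem~\ref{thm:gap}). The lower bound therefore holds for every theory between these two.
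\item The word problem is \PSPACE-complete for the initial linearly distributive category, and for the free $*$-autonomous and free cyclic $*$-autonomous categories on any set of objects. So is proof equivalence in cyclic multiplicative linear logic (Theorem~\ref{thm:main}).
\item Unconditionally, two equivalent proofs of a sequent of size $N$ can require $2^{\Omega(N^{1/3})}$ exchange moves (Theorem~\ref{thm:distance}).
\item The word problem for the free biclosed monoidal category on a set of objects can be solved in polynomial time (Corollary~\ref{cor:closed}).
\end{itemize}
A single integer separates the last result from the others. Every object has a \emph{charge}. Equality is in polynomial time when all subformulas of the source and target have charge in $\{0,1\}$, and it is \PSPACE-complete as soon as $-1$ is also allowed (Corollary~\ref{cor:threshold}).

\subsection*{Related work}

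Lambek~\cite{Lam69} introduced the use of cut elimination to decide equality in free categories, in a non-symmetric setting. Blute, Cockett, Seely and Trimble~\cite{BCST96} described free linearly distributive categories by proof nets, modulo rewiring of the links that attach the units. Schneck~\cite{Sch99} developed the planar case and obtained a decision procedure. Dunn and Vicary~\cite{DuV19} gave a calculus of surfaces for the non-symmetric logic. The coherence theorem that we use, Theorem~\ref{thm:coherence}, belongs to this tradition and we do not claim it as new. We prove it in the appendix, in the exact form needed.

The closest result is that of Heijltjes and Houston~\cite{HH16}, who proved \PSPACE-completeness in the symmetric case. We take from them the view of proof equivalence as a reconfiguration problem. Their reduction, from nondeterministic constraint logic, lets a unit be attached anywhere in a sequent, so it is not available in the plane. Ours is different, and it relies on planarity: the key exclusion property, Lemma~\ref{lem:exclusion}, holds because two formulas are neighbours. Neither theorem implies the other directly.

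We reduce from connectivity of the solutions of a Boolean formula, studied by Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{GKMP09}. The layout, with one column for each variable and one potential deadlock for each clause, is inspired by Pentus's proof that provability in the Lambek calculus is \textsf{NP}-complete~\cite{Pen06}. There, different assignments link the atoms differently, so their proofs are never equivalent. The new ingredient here is a family of formulas made only of units, whose participation in a proof can be switched on and off by exchange moves.

For symmetric closed categories, canonical forms are obtained by moving units towards the conclusion. This is recorded as folklore in~\cite{HH16}; see also~\cite{SO03}. Section~\ref{sec:closed} adapts that idea to the plane. Veltri~\cite{Vel22} normalizes Lambek derivations for a weaker equational theory than that of biclosed categories.

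\subsection*{Outline}

Section~\ref{sec:prelim} introduces the categories and the encoding of their morphisms as planar proofs. Section~\ref{sec:encoding} associates a sequent to a Boolean formula, and a proof to each of its solutions. Section~\ref{sec:flip} shows that adjacent solutions give equivalent proofs, and Section~\ref{sec:invariant} shows that disconnected solutions give inequivalent ones. Section~\ref{sec:complexity} derives the complexity bounds, and Section~\ref{sec:closed} treats the closed case.

\section{Linearly distributive categories and planar proofs}\label{sec:prelim}

\subsection{Linearly distributive categories}

\begin{defi}[\cite{CS97}]
A \emph{linearly distributive category} has two monoidal structures $(\otimes,1)$ and $(\parr,\bot)$, and natural maps called \emph{distributors},
\[
A\otimes(B\parr C)\to(A\otimes B)\parr C,\qquad (A\parr B)\otimes C\to A\parr(B\otimes C).
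\]
They satisfy pentagon axioms relating them to each other and to the associators, and triangle axioms relating them to the unitors.
\end{defi}

No symmetry is assumed anywhere in this paper. A \emph{duality} $A\dashv B$ consists of maps $\eta:1\to A\parr B$ and $\varepsilon:B\otimes A\to\bot$ satisfying the two snake equations. The category is \emph{$*$-autonomous} if every object has a dual on each side, and \emph{cyclic} if the two duals are identified naturally and compatibly with the de Morgan isomorphisms.

For a set $\Sigma$ of generating objects, write $\LD(\Sigma)$ for the free linearly distributive category. As usual, we present the free categories with duals by pushing negation to the generators. The free $*$-autonomous category $\SA(\Sigma)$ is the linearly distributive category generated by objects $p_k$, for $p\in\Sigma$ and $k\in\mathbb Z$, and dualities $p_k\dashv p_{k+1}$. The free cyclic one $\Cy(\Sigma)$ is defined in the same way with $k\in\mathbb Z/2$. The de Morgan laws then provide duals for all objects. For $\Sigma=\emptyset$ the three categories coincide.

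The \emph{word problem} asks whether two parallel terms denote the same morphism. Terms are built from identities and structure maps by $\circ$, $\otimes$ and $\parr$, with their objects written out.

\subsection{Planar proofs}

\emph{Formulas} are built from $1$, $\bot$ and atoms $p,p^\perp$ using $\otimes$ and $\parr$. Negation is the involution with $1^\perp=\bot$ and $(A\otimes B)^\perp=B^\perp\parr A^\perp$. A \emph{sequent} is a cyclically ordered list of formulas. \emph{Proofs} are the cut-free derivations of cyclic multiplicative linear logic~\cite{Yet90}:
\[
\frac{}{\vdash p^\perp,p}\qquad
\frac{}{\vdash 1}\qquad
\frac{\vdash\Gamma}{\vdash\Gamma,\bot}\qquad
\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}\qquad
\frac{\vdash\Gamma,A\qquad\vdash B,\Delta}{\vdash\Gamma,A\otimes B,\Delta}
\]
The formula introduced by an inference is \emph{principal}, and the lists $\Gamma,\Delta$ are its \emph{contexts}. We distinguish different occurrences of the same formula. Each sequent in a proof is thus a set of subformula occurrences of the conclusion, and it inherits its cyclic order from the order of the leaves. Every connective and unit is introduced exactly once, so a proof of a sequent of size $N$ has size $O(N^2)$.

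\begin{defi}
An \emph{exchange move} performs two consecutive inferences in the opposite order, leaving everything above and below them unchanged. Two proofs are \emph{equivalent}, written $\pi\sim\pi'$, if they are related by a series of exchange moves.
\end{defi}

These are the usual rule permutations. We borrow their name from string diagrams; it has nothing to do with the structural rule of exchange. An exchange move alters just one sequent of a proof, the one between the two inferences.

\begin{defi}
The \emph{charge} of a formula is given by $\ch(1)=\ch(p)=1$, $\ch(\bot)=\ch(p^\perp)=0$ and
\[
\ch(A\parr B)=\ch(A)+\ch(B),\qquad \ch(A\otimes B)=\ch(A)+\ch(B)-1 .
\]
The charge of a list is the sum of the charges of its members.
\end{defi}

By induction, $\ch(A^\perp)=1-\ch(A)$, and every provable sequent has charge $1$.

\subsection{Reductions}

Read from the conclusion towards one chosen premise, an inference rewrites an interval of the sequent. We call this a \emph{step}. There are four kinds:
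\[
\bot\To\emptyset,\qquad A\parr B\To A,B,\qquad \Gamma,A\otimes B\To B,\qquad A\otimes B,\Delta\To A .
\]
The last two come with a \emph{side proof}, of $\vdash\Gamma,A$ and of $\vdash B,\Delta$ respectively. The interval on the left of $\To$ is the \emph{redex}. Since a side proof has a conclusion of charge $1$, every step preserves charge.

A \emph{reduction} $u:\Gamma\Tos\Gamma'$ is a sequence of steps applied to intervals of a list. If $\pi$ proves $\vdash\Gamma',\Xi$, we write $u;\pi$ for the resulting proof of $\vdash\Gamma,\Xi$. We write $\mathbf 1$ for the axiom $\vdash1$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Every proof of $\vdash\Gamma,A$ is uniquely of the form $u;\pi$, where $u$ is a reduction of $\Gamma$ and the last rule of $\pi$ introduces $A$.
\item If $u$ and $v$ are reductions of disjoint intervals, then $u;v;\pi\sim v;u;\pi$.
\end{enumerate}
\end{lem}
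\begin{proof}
For (1), follow the sequents containing $A$ upwards. Until $A$ is introduced, each inference is a step whose redex avoids $A$. For (2), swapping a step of $u$ with an adjacent step of $v$ is an exchange move.
\end{proof}

For reductions $u,v:\Gamma\Tos\Gamma'$, write $u\approx v$ if $u;\pi\sim v;\pi$ for every list $\Xi$ and every proof $\pi$ of $\vdash\Gamma',\Xi$. This relation is preserved by composition with other reductions. The next lemma is the source of all the non-obvious equalities that we need.

\begin{lem}\label{lem:token}
Let $u,v:\Gamma\Tos1$ be reductions. If $u;\mathbf 1\sim v;\mathbf 1$, then $u\approx v$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:basic}, a proof of $\vdash1,\Xi$ has the form $w;\mathbf 1$ with $w:\Xi\Tos\emptyset$, and
\[
u;w;\mathbf 1\ \sim\ w;u;\mathbf 1\ \sim\ w;v;\mathbf 1\ \sim\ v;w;\mathbf 1 .\qedhere
\]
\end{proof}

\subsection{Converting between morphisms and proofs}

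The following theorem, proved in Appendix~\ref{app:coherence}, lets us work with proofs in place of terms.

\begin{thm}\label{thm:coherence}
\begin{enumerate}
\item There is a cyclic $*$-autonomous category $\cP$ whose objects are formulas, and whose morphisms $A\to B$ are the equivalence classes of proofs of $\vdash A^\perp,B$. A proof representing the value of a term in $\cP$ can be computed in polynomial time.
\item From a proof $\pi$ of an atom-free sequent $\vdash A_1,\dots,A_k$ one can compute in polynomial time a term $\sem\pi:1\to A_1\parr\dots\parr A_k$ of $\LD(\emptyset)$. If $\pi\sim\pi'$, then $\sem\pi=\sem{\pi'}$ in every linearly distributive category. Otherwise $\sem\pi\neq\sem{\pi'}$ in $\cP$.
\item The structure-preserving functors $\SA(\Sigma)\to\cP$ and $\Cy(\Sigma)\to\cP$, sending $p_k$ to $p$ for even $k$ and to $p^\perp$ for odd $k$, are faithful.
\end{enumerate}
\end{thm}

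\section{Encoding Boolean formulas}\label{sec:encoding}

No atoms occur in Sections~\ref{sec:encoding} to~\ref{sec:invariant}. We think of a member $1$ of a sequent as a \emph{token}, and of the other members as processes which hand tokens from left to right. There are two basic steps,
\[
\textit{give}:\ X\parr1\To X,1\qquad\qquad \textit{take}:\ 1,\bot\otimes X\To X,
\]
where the side proof of \emph{take} is the unique proof of $\vdash1,\bot$.

\subsection{Relays}

\begin{defi}
The operators \emph{wait} and \emph{lend} are
\[
\W X=\bot\otimes(X\parr1),\qquad \Le X=(\bot\otimes X)\parr1 .
\]
A \emph{relay} is a formula obtained from $\bot$ by applying a sequence of these operators.
\end{defi}

Both operators preserve charge, so relays have charge $0$. For $\mathsf B\in\{\W,\Le\}$ there is a reduction
\[
\textit{pass}:\ 1,\mathsf BX\Tos X,1 .
\]
For $\W$ it takes and then gives. For $\Le$ it gives and then takes, so $\Le X$ can supply a token before it has received one.

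A relay can also vanish without interacting with its neighbours.

\begin{defi}
The \emph{erasure} $e_Q:Q\Tos\emptyset$ of a relay is defined recursively. The reduction $e_\bot$ is the step $\bot\To\emptyset$. Given $e_X$, let $d_X=e_X;\mathbf 1$, which is a proof of $\vdash X,1$, and set
\begin{align*}
e_{\W X}&:\ \bot\otimes(X\parr1)\To\bot\To\emptyset &&\text{with side proof }\textit{give};d_X,\\
e_{\Le X}&:\ (\bot\otimes X)\parr1\To\bot\otimes X,1\To\bot\To\emptyset &&\text{with side proof }d_X .
\end{align*}
\end{defi}

A token that passes through a relay is indistinguishable from one that never met it.

\begin{lem}\label{lem:relay}
For every relay $\mathsf BX$ we have $\textit{pass};e_X\approx e_{\mathsf BX}$, as reductions $1,\mathsf BX\Tos1$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:token}, it is enough to compare the proofs obtained by appending $\mathbf 1$. They are identical. For $\W$, both consist of a tensor inference whose premises are the proof of $\vdash1,\bot$ and the proof $\textit{give};d_X$ of $\vdash X\parr1$. For $\Le$, both consist of a \emph{give}, below a tensor inference whose premises are the proof of $\vdash1,\bot$ and $d_X$. The two reductions differ only in which premise they regard as the side proof.
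\end{proof}

\subsection{Switches}

\begin{defi}
The \emph{switch} on two relays $Q^0,Q^1$ is the list of four formulas
\[
V\ =\ A^0,\ A^1,\ 1,\ \bot\otimes\bot,\qquad\text{where } A^a=(Q^a\parr1)\otimes\bot .
\]
\end{defi}

A switch has charge $0$. Its members admit the following reductions, for $a\in\{0,1\}$:
\begin{align*}
\textit{drop}_a&:\ A^a\To\bot\To\emptyset&&\text{with side proof }\textit{give};d_{Q^a},\\
\textit{open}_a&:\ A^a,1\To Q^a\parr1\To Q^a,1&&\text{with the side proof of }\vdash\bot,1,\\
\textit{close}&:\ 1,\bot\otimes\bot\To\bot\To\emptyset&&\text{starting with }\textit{take}.
\end{align*}
We put $\textit{select}_a=\textit{drop}_{1-a};\textit{open}_a;\textit{close}$, which is a reduction $V\Tos Q^a$.

\begin{lem}\label{lem:switch}
We have $\textit{select}_0;e_{Q^0}\approx\textit{select}_1;e_{Q^1}$.
\end{lem}
\begin{proof}
Consider $\textit{open}_a;e_{Q^a}$ and $\textit{drop}_a$ as reductions $A^a,1\Tos1$. Appending $\mathbf 1$ to either gives the tensor inference on $\textit{give};d_{Q^a}$ and the proof of $\vdash\bot,1$. So they are equivalent by Lemma~\ref{lem:token}. As $e_{Q^a}$ commutes with \emph{close}, and the two drops commute, both sides of the statement are equivalent to $\textit{drop}_0;\textit{drop}_1;\textit{close}$.
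\end{proof}

\subsection{The ring}

Let $\varphi$ be a formula in conjunctive normal form, with variables $1,\dots,n$ and clauses $c_1,\dots,c_m$. We assume that $m\geq1$ and that no clause contains a variable with both signs. The \emph{solution graph} $G(\varphi)$ has the satisfying assignments $x\in\{0,1\}^n$ as vertices, and two of them are adjacent if they differ in one coordinate.

For each variable $i$ and value $a\in\{0,1\}$, define the relay
\[
Q_i^a=\mathsf B_0\mathsf B_1\cdots\mathsf B_m\bot,\qquad
\mathsf B_j=\begin{cases}\Le&\text{if $j\geq1$ and giving $i$ the value $a$ satisfies $c_j$,}\\ \W&\text{otherwise.}\end{cases}
\]
Write $Q^a_{i,j}$ for its subformula $\mathsf B_j\cdots\mathsf B_m\bot$. Let $V_i$ be the switch on $Q_i^0,Q_i^1$, with first two members $A_i^0,A_i^1$. The \emph{clock} is $C=\Le\W^m1$, and $C_j$ denotes the subformula obtained by removing its first $j$ operators.

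\begin{defi}
The \emph{ring} of $\varphi$ is the sequent $S_\varphi=\ \vdash V_1,\dots,V_n,C$. It has size $O(nm)$.
\end{defi}

Consider a sequent whose members all begin with $\W$ or $\Le$, and choose a member beginning with $\Le$, called the \emph{leader}. In a \emph{round}, the leader gives a token, the other members pass it on in cyclic order, and the leader takes it back. This removes the first operator of every member, as in Figure~\ref{fig:round}.

\begin{figure}[ht]
\[
\begin{array}{rll}
&\vdash\Le X,\ \W Y,\ \W Z&\\
\To&\vdash\bot\otimes X,\ 1,\ \W Y,\ \W Z&\text{the leader gives}\\
\Tos&\vdash\bot\otimes X,\ Y,\ 1,\ \W Z&\text{pass}\\
\Tos&\vdash\bot\otimes X,\ Y,\ Z,\ 1&\text{pass}\\
\To&\vdash X,\ Y,\ Z&\text{the leader takes, using the cyclic order}
\end{array}
\]
\caption{A round with three members}\label{fig:round}
\end{figure}

\begin{defi}
For a solution $x$ of $\varphi$, the proof $\pi_x$ of $S_\varphi$ is as follows. First apply $\textit{select}_{x_i}$ to each $V_i$. Then, for $j=0,\dots,m$, perform a round on
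\[
\vdash Q^{x_1}_{1,j},\ \dots,\ Q^{x_n}_{n,j},\ C_j .
\]
The leader is the clock for $j=0$, and for $j\geq1$ it is the relay of a variable that satisfies $c_j$ under $x$. This leaves $\vdash\bot,\dots,\bot,1$. Delete each $\bot$ and finish with $\mathbf 1$.
\end{defi}

\section{Changing one variable}\label{sec:flip}

\begin{lem}\label{lem:leader}
Up to equivalence, $\pi_x$ does not depend on the choice of leaders.
\end{lem}
\begin{proof}
Suppose that $\Le X$ and $\Le Y$ are two possible leaders of a round, and write the sequent as $\vdash\Le X,\Gamma,\Le Y,\Delta$. Let $g_X$ and $g_Y$ be their gives. After both of them, the sequent is the union of the two disjoint intervals
\[
1,\Gamma,\bot\otimes Y\qquad\text{and}\qquad1,\Delta,\bot\otimes X .
\]
In each interval, pass the token along and let the last member take it. Call these reductions $u$ and $v$. In the round led by $\Le X$, the step $g_Y$ commutes with the passes through $\Gamma$, so this round is equivalent to $g_X;g_Y;u;v$. Symmetrically, the other round is equivalent to $g_Y;g_X;v;u$. These agree by Lemma~\ref{lem:basic}.
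\end{proof}

\begin{prop}\label{prop:flip}
If $x$ and $y$ are adjacent in $G(\varphi)$, then $\pi_x\sim\pi_y$.
\end{prop}
\begin{proof}
Let $i$ be the variable on which they differ. No clause contains $i$ with both signs, so every clause is satisfied by some other variable, on which $x$ and $y$ agree. By Lemma~\ref{lem:leader}, we may assume that $\pi_x$ and $\pi_y$ have the same leaders and that relay $i$ never leads.

For $0\leq k\leq m+1$, let $\pi_x^k$ be the proof that follows $\pi_x$ through the selections and the rounds before round $k$, then erases $Q_{i,k}^{x_i}$, and performs the remaining rounds without relay $i$. Since $Q^{x_i}_{i,m+1}=\bot$, we have $\pi_x^{m+1}\sim\pi_x$.

We claim that $\pi_x^{k+1}\sim\pi_x^k$. In $\pi_x^{k+1}$, relay $i$ is involved in round $k$ only through its pass. The rest of that round acts on intervals disjoint from $Q^{x_i}_{i,k+1}$, so the erasure of this formula can be moved to just after the pass. By Lemma~\ref{lem:relay}, the pass and the erasure together can be replaced by the erasure of $Q^{x_i}_{i,k}$. That erasure commutes with the earlier part of the round, and moving it to the start of the round gives $\pi_x^k$.

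Hence $\pi_x\sim\pi_x^0$, and similarly $\pi_y\sim\pi_y^0$. In $\pi_x^0$ and $\pi_y^0$, the selection at $V_i$ can be moved next to the erasure of the selected relay. The two proofs then differ only by the two sides of Lemma~\ref{lem:switch}.
\end{proof}

\section{An invariant for exchange moves}\label{sec:invariant}

The ring has many proofs other than the $\pi_x$, and a series of exchange moves may pass through any of them. We now extract a set of solutions from an arbitrary proof of $S_\varphi$.

\begin{defi}
A \emph{hand} is a subformula of the clock that contains its innermost $1$. The \emph{trunk} of a proof of $S_\varphi$ consists of the sequents that have a hand as a member. A formula occurrence \emph{appears} if it is a member of some sequent of the trunk.
\end{defi}

The trunk is a branch of the proof, running from the conclusion to the axiom for the innermost $1$ of the clock. We read it in this direction, and write its sequents as $\vdash\Gamma,H$ with $H$ the hand. Every hand appears. If a proper subformula appears, then its parent appears earlier. Each inference on the trunk is of one of three types:
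\begin{itemize}
\item a step on the list $\Gamma$;
\item a give by the hand, which adds a token at the left end of $\Gamma$;
\item a step $\Delta,\bot\otimes H'\To H'$, which removes a final segment $\Delta$ of $\Gamma$.
\end{itemize}

The first operator of $Q_i^a$ is $\W$, so $Q_i^a=\bot\otimes R_i^a$, where $R_i^a=Q_{i,1}^a\parr1$.

\begin{lem}\label{lem:exclusion}
In a proof of $S_\varphi$, the formulas $R_i^0$ and $R_i^1$ cannot both appear.
\end{lem}
\begin{proof}
Suppose that they do. Then $Q_i^0\parr1$ appears as well, and the trunk contains two steps
\[
A_i^0,\Delta\ \To\ Q_i^0\parr1\qquad\text{and}\qquad\Delta',Q_i^1\ \To\ R_i^1 .
\]
Their side proofs prove $\vdash\bot,\Delta$ and $\vdash\Delta',\bot$, so $\Delta$ and $\Delta'$ are nonempty.

Consider the sequent to which the earlier of the two steps is applied. It contains $A_i^0$, and it contains one of $A_i^1$, $Q_i^1\parr1$ and $Q_i^1$; call this member $Y$. These three formulas have the same first leaf, which directly follows the last leaf of $A_i^0$. So $Y$ is the right neighbour of $A_i^0$. If the first step comes earlier, then $Y$ belongs to $\Delta$ and leaves the trunk. If the second comes earlier, then $A_i^0$ belongs to $\Delta'$ and leaves the trunk. In either case the other step cannot occur.
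\end{proof}

The next lemma says that no proof can avoid the deadlock of a round in which everybody waits.

\begin{lem}\label{lem:heights}
In a proof of $S_\varphi$, for every $j\in\{1,\dots,m\}$, some formula $Q_{i,j}^a$ that begins with $\Le$ appears.
\end{lem}
\begin{proof}
In a trunk sequent $\vdash\Gamma,H$, a \emph{gap} is a position before, between or after the members of $\Gamma$. If the hand has given $g$ tokens so far, define the \emph{height} of a gap to be
\[
1-g+\ch(\text{the part of $\Gamma$ to the left of the gap}).
\]
Initially all heights are $1$ or $2$. Steps preserve charge, so a gap keeps its height for as long as it survives, and the gaps at the two ends of a redex survive. A new height can therefore arise in only two ways: at the left end of $\Gamma$ when the hand gives, or between the two components in a $\parr$ step on $\Gamma$.

We first compute the heights around the subformulas of a switch. The heights on the two sides of a member differ by its charge. When a step leaves the left component of its principal formula on the trunk, this component has the same height on its left as its parent. Likewise, a right component has the same height on its right as its parent. Now $A_i^a$ lies between two gaps of height $1$, and hence so does $Q^a_{i,0}$ if it appears. Suppose that $Q_{i,j}^a$ lies between two gaps of height $1-j$.
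\begin{itemize}
\item If it begins with $\W$, its right component $Q_{i,j+1}^a\parr1$ has charge $1$, so it can only appear with height $-j$ on its left.
\item If it begins with $\Le$, its left component $\bot\otimes Q_{i,j+1}^a$ has charge $-1$, so it can only appear with height $-j$ on its right.
\end{itemize}
In both cases $Q_{i,j+1}^a$, which has charge $0$, can only appear between two gaps of height $-j$.

Every $\parr$ step on $\Gamma$ has the form $X\parr1\To X,1$. If $X$ is a relay, the new gap has the same height as the gap on its left. Otherwise the principal formula is some $Q_{i,k}^a$ beginning with $\Le$, and the new gap has height $-k$. So the first gap of height $-j$ on the trunk, if there is one, is created either by a formula as in the statement or by the $(j+1)$-th give of the hand.

Finally, consider the trunk sequent whose hand is $C_{j+1}\parr1$, the right component of $C_j=\W C_{j+1}$. The hand has given only $j$ tokens at this point. It has charge $2$, so $\ch(\Gamma)=-1$, and the right end of $\Gamma$ has height $-j$. This height therefore occurs before the $(j+1)$-th give, which proves the lemma.
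\end{proof}

\begin{defi}
The \emph{cube} of a proof $\pi$ of $S_\varphi$ is
\[
K(\pi)=\{x\in\{0,1\}^n\ :\ x_i=a\text{ whenever }Q^a_{i,1}\text{ appears in }\pi\}.
\]
\end{defi}

\begin{prop}\label{prop:cube}
The set $K(\pi)$ is a nonempty subcube of $\{0,1\}^n$ consisting of solutions of $\varphi$, and $K(\pi_x)=\{x\}$. If $\pi$ and $\pi'$ differ by one exchange move, then $K(\pi)\cap K(\pi')\neq\emptyset$.
\end{prop}
\begin{proof}
If $Q^a_{i,1}$ appears then so does its parent $R_i^a$. By Lemma~\ref{lem:exclusion} the conditions defining $K(\pi)$ are thus consistent. For each clause $c_j$, Lemma~\ref{lem:heights} provides $i$ and $a$ such that $Q^a_{i,j}$ appears and giving $i$ the value $a$ satisfies $c_j$. Then $Q_{i,1}^a$ appears too, so all elements of $K(\pi)$ satisfy $c_j$. In $\pi_x$, the formula $Q_{i,1}^{x_i}$ appears for every $i$.

If the cubes of $\pi$ and $\pi'$ are disjoint, then for some $i$ and $a$, the formula $Q_{i,1}^a$ appears in $\pi$ and $Q_{i,1}^{1-a}$ appears in $\pi'$. The trunk of $\pi$ has two different sequents containing $R_i^a$ and $Q_{i,1}^a$ respectively. An exchange move alters only one sequent, so one of these is also a sequent of $\pi'$. It contains a hand, so it lies on the trunk of $\pi'$. In either case $R_i^a$ appears in $\pi'$. So does $R_i^{1-a}$, which contradicts Lemma~\ref{lem:exclusion}.
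\end{proof}

\begin{thm}\label{thm:reduction}
Let $x,y$ be solutions of $\varphi$. Then $\pi_x\sim\pi_y$ if and only if $x$ and $y$ are connected in $G(\varphi)$. If they are at distance $d$, then at least $d/n-1$ exchange moves are needed.
\end{thm}
\begin{proof}
Connected solutions give equivalent proofs by Proposition~\ref{prop:flip}. Conversely, by Proposition~\ref{prop:cube}, a series of $k$ exchange moves from $\pi_x$ to $\pi_y$ yields $k+1$ subcubes of $G(\varphi)$, starting with $\{x\}$ and ending with $\{y\}$, each meeting the next. A subcube is connected and has diameter at most $n$. So $x$ and $y$ are joined by a path of length at most $n(k+1)$.
\end{proof}

\section{Complexity of the word problem}\label{sec:complexity}

We use two results on solution graphs.

\begin{thm}[\cite{GKMP09}]\label{thm:gkmp}
\begin{enumerate}
\item Given a 3-CNF formula $\varphi$ and two solutions, it is \PSPACE-complete to decide whether they are connected in $G(\varphi)$.
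\item For every even $n$ there is a 3-CNF formula with $n$ variables and $O(n^2)$ clauses whose solution graph is a path of length greater than $2^{n/2}$.
\end{enumerate}
\end{thm}

Deleting the clauses that contain a variable with both signs does not change $G(\varphi)$, so our assumption on $\varphi$ is harmless.

\begin{thm}\label{thm:gap}
Given parallel terms $f,g$ of $\LD(\emptyset)$, it is \PSPACE-hard to distinguish between the following two cases:
\begin{enumerate}
\item $f=g$ in every linearly distributive category;
\item $f\neq g$ in the cyclic $*$-autonomous category $\cP$.
\end{enumerate}
In particular, the word problems of $\LD(\Sigma)$, $\SA(\Sigma)$ and $\Cy(\Sigma)$ are \PSPACE-hard for every $\Sigma$.
\end{thm}
\begin{proof}
From $\varphi$, $x$ and $y$ we compute $f=\sem{\pi_x}$ and $g=\sem{\pi_y}$ in polynomial time. By Theorems~\ref{thm:reduction} and~\ref{thm:coherence}(2), the first case holds if $x$ and $y$ are connected, and the second holds otherwise. Now apply Theorem~\ref{thm:gkmp}(1). Each of the three free categories has a structure-preserving functor to $\cP$, so $f$ and $g$ are equal in it exactly in the first case.
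\end{proof}

\begin{thm}\label{thm:main}
The following problems are \PSPACE-complete:
\begin{enumerate}
\item equivalence of proofs in cyclic multiplicative linear logic, with or without atoms;
\item the word problem for the initial linearly distributive category $\LD(\emptyset)$;
\item the word problems for $\SA(\Sigma)$ and $\Cy(\Sigma)$, for any set $\Sigma$ of generating objects.
\end{enumerate}
\end{thm}
\begin{proof}
Hardness follows from Theorems~\ref{thm:reduction}, \ref{thm:gkmp} and~\ref{thm:gap}. All proofs of a given sequent have polynomial size, so a nondeterministic machine can guess a series of exchange moves in polynomial space. By Savitch's theorem, problem (1) is in \PSPACE. Problem (3) reduces to it by parts (1) and (3) of Theorem~\ref{thm:coherence}, and problem (2) is the case $\Sigma=\emptyset$ of problem (3).
\end{proof}

For $\LD(\Sigma)$ with $\Sigma$ nonempty, we claim only the lower bound. In all of these categories, there is no normal form computable in polynomial time unless $\textsf{P}=\PSPACE$. Nor are there short, efficiently checkable certificates of equality unless $\textsf{NP}=\PSPACE$. For certificates consisting of exchange moves, we need no assumption.

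\begin{thm}\label{thm:distance}
For infinitely many $N$, there are two equivalent proofs of an atom-free sequent of size $N$ such that every series of exchange moves between them has length $2^{\Omega(N^{1/3})}$.
\end{thm}
\begin{proof}
Take $\varphi$ from Theorem~\ref{thm:gkmp}(2), and let $x,y$ be the two ends of the path. The ring has size $N=O(n^3)$. By Theorem~\ref{thm:reduction}, $\pi_x$ and $\pi_y$ are equivalent and at least $2^{n/2}/n-1$ moves apart.
\end{proof}

\section{Polynomial-time solution in the closed case}\label{sec:closed}

A relay lends a token by going into debt, that is, by exposing a subformula of charge $-1$. We now show that equality is tractable when this cannot happen. Atoms are allowed again.

\begin{defi}
A sequent is \emph{polarized} if each of its subformulas has charge $0$ or $1$. These subformulas are called \emph{inputs} and \emph{outputs} respectively.
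\end{defi}

A provable polarized sequent has exactly one output among its members, and we write it as $\vdash\Gamma,O$. An inference whose principal formula is an input is a step on $\Gamma$. If it is a tensor step, then its side proof contains the output component of the tensor. An output tensor has two output components. An output $\parr$ has one input component, which its inference adds at one end of $\Gamma$.

We normalize a proof by performing every input step as early as possible.

\begin{defi}
For a proof $\pi$ of a polarized sequent $\vdash\Gamma,O$, the proof $N(\pi)=u;\kappa$ consists of a reduction $u$ of $\Gamma$, the \emph{prefix}, and a proof $\kappa$, the \emph{core}. It is defined by recursion on the last rule of $\pi$.
\begin{enumerate}
\item An axiom has empty prefix and is its own core.
\item Let $\pi=s;\pi_1$ with $s$ an input step, and let $N(\pi_1)=u_1;\kappa_1$. The core is $\kappa_1$. If $s$ has no side proof, the prefix is $s;u_1$. If it has a side proof $\sigma$, with $N(\sigma)=v;\lambda$, the prefix is $v;s';u_1$. Here $s'$ has the same principal formula as $s$, and has side proof $\lambda$.
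\item Let $\pi$ end with an output tensor, with premises normalizing to $u_1;\kappa_1$ and $u_2;\kappa_2$. The prefix is $u_1;u_2$, and the core is the tensor inference on $\kappa_1$ and $\kappa_2$.
\item Let $\pi$ end with an output $\parr$ that adds the input $I$, with premise normalizing to $u_1;\kappa_1$. A step of $u_1$ is \emph{bound} if its redex contains $I$ or a formula produced by a bound step, and \emph{free} otherwise. The prefix consists of the free steps. The core consists of the $\parr$ inference, then the bound steps, then $\kappa_1$.
\end{enumerate}
The \emph{skeleton} of $\pi$ is obtained from $N(\pi)$ by forgetting the order within the prefix and within each list of bound steps, at every depth. A step is recorded by its principal formula, its redex and its side proof, the last again with these orders forgotten.
\end{defi}

\begin{lem}\label{lem:normal}
The proof $N(\pi)$ is well defined and equivalent to $\pi$.
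\end{lem}
\begin{proof}
In cases (2) and (3), a reduction of the context of one premise is moved below a tensor inference. This is an instance of Lemma~\ref{lem:basic}(2), once the tensor inference is read as a step towards that premise.

In case (4), suppose by symmetry that $I$ is at the right end of the list. At each stage of $u_1$, the members that are $I$ or were produced by bound steps form a final segment, possibly empty. A free step acts to the left of this segment, on members that no bound step has touched. It therefore commutes with a bound step immediately before it. So the free steps can all be moved to the front, where they act on $\Gamma$ alone and commute with the $\parr$ inference.
\end{proof}

\begin{thm}\label{thm:polarized}
Two proofs of a polarized sequent are equivalent if and only if they have the same skeleton. This can be decided in polynomial time.
\end{thm}
\begin{proof}
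Suppose that two reductions of the same list consist of the same steps. The first step $s$ of one of them has a nonempty redex in the original list. In the other reduction, no step before $s$ touches this redex, because an occurrence is consumed only once. So $s$ can be moved to the front, and by induction the two reductions are equivalent. Applying this at every depth, and using Lemma~\ref{lem:normal}, shows that proofs with the same skeleton are equivalent.

For the converse, observe that each case of the definition computes the skeleton of a proof from the skeletons of its premises. So it is enough to consider an exchange of the last two inferences. At most one of them has an output as its principal formula.

Suppose that neither introduces an output $\parr$. In either order, the prefix consists of the prefixes of all the premises, together with one step for each input inference. For an input tensor, this step is determined by the core of the premise that contains its output component. The core is that of the premise containing $O$, or, if $O$ is a tensor introduced by one of the two inferences, the tensor of the cores of the premises containing its components. None of this depends on the order.

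Suppose instead that an input step $s$ is exchanged with an output $\parr$ that adds $I$. The redex of $s$ does not contain $I$. When $s$ is above the $\parr$, the steps that it contributes in case (2) come first and act within this redex, so they are free. The other steps are bound in one order exactly when they are bound in the other. The skeletons therefore agree.

The recursion has one stage for each inference and handles proofs of polynomial size. Steps are named by their principal occurrences, so skeletons can be compared directly.
\end{proof}

A monoidal category is \emph{biclosed} if the functors $A\otimes-$ and $-\otimes A$ have right adjoints for every $A$.

\begin{cor}\label{cor:closed}
The word problem for the free biclosed monoidal category on a set of objects can be solved in polynomial time.
\end{cor}
\begin{proof}
The category $\cP$ is biclosed, with internal homs $A^\perp\parr B$ and $B\parr A^\perp$. Let $F$ be the structure-preserving functor from the free biclosed category to $\cP$. By induction, every object in its image is an output with polarized subformulas.

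Translate $A_1,\dots,A_k\vdash B$ as $\vdash FA_k^\perp,\dots,FA_1^\perp,FB$. Rule by rule, the proofs of this sequent are the cut-free derivations of the Lambek calculus with unit and atomic axioms. By Lambek's cut elimination theorem~\cite{Lam69}, every morphism of the free biclosed category is denoted by such a derivation $\pi$, and $F$ sends it to the class of $\pi$. An input step denotes precomposition with a morphism between tensor products of hypotheses. Exchange moves therefore preserve denotation, by bifunctoriality of $\otimes$ and naturality of currying. Hence $F$ is faithful, and Theorems~\ref{thm:coherence}(1) and~\ref{thm:polarized} apply.
\end{proof}

\begin{cor}\label{cor:threshold}
Consider the word problem for morphisms $A\to B$ of $\LD(\emptyset)$. It is in polynomial time if all subformulas of $A$ and $B$ have charge in $\{0,1\}$, and it is \PSPACE-complete if their charges may lie in $\{-1,0,1\}$.
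\end{cor}
\begin{proof}
In the first case $\vdash A^\perp,B$ is polarized, so Theorems~\ref{thm:coherence} and~\ref{thm:polarized} apply. For the second, use the duality to transpose the terms $\sem{\pi_x}$ into terms $C^\perp\to B$, where $B$ is the left-bracketed $\parr$ of all the members of $V_1,\dots,V_n$. The formula $C^\perp=\W\Le^m\bot$ is a relay. The subformulas of relays and switches have charge in $\{-1,0,1\}$, and the initial segments of the list $V_1,\dots,V_n$ have charge $0$ or $1$.
\end{proof}

\appendix

\section{Proof of the coherence theorem}\label{app:coherence}

We prove Theorem~\ref{thm:coherence}, using two published results. The first is that a planar polycategory in which lists of inputs are represented by $(\otimes,1)$ and lists of outputs by $(\parr,\bot)$ is a linearly distributive category, with duals if the polycategory has negation~\cite{CS97}. The second is that every formal diagram of associators and distributors commutes~\cite{DP04,DRS26}.

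\subsection{The category of proofs}

We write $\pi_1\otimes\pi_2$ for the tensor inference on $\pi_1$ and $\pi_2$.

\begin{lem}\label{lem:inversion}
The rules for $\parr$ and $\bot$ are bijections on equivalence classes of proofs.
\end{lem}
\begin{proof}
Let $\rho$ prove $\vdash\Gamma,A$, where $A$ is $\bot$ or a $\parr$, and let $s$ be the step with principal formula $A$. By Lemma~\ref{lem:basic} we have $\rho=u;s;\rho'\sim s;u;\rho'$. Put $\rho^-=u;\rho'$. An exchange move on $\rho$ leaves $\rho^-$ unchanged if it involves $s$, and induces an exchange move on $\rho^-$ otherwise. So $\rho\mapsto\rho^-$ is the required inverse.
\end{proof}

\begin{defi}
Given proofs $\pi$ of $\vdash\Gamma,A$ and $\rho$ of $\vdash A^\perp,\Delta$, their \emph{cut} $\pi\cdot\rho=\rho\cdot\pi$ is a proof of $\vdash\Gamma,\Delta$, defined by induction on $A$. By symmetry we may assume that $A$ is an atom $p$, the unit $1$ or a tensor. Write $\pi=u;\pi'$ as in Lemma~\ref{lem:basic}(1), and set
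\[
\pi\cdot\rho=\begin{cases}
u;\rho&\text{if }A=p,\\
u;\rho^-&\text{if }A=1,\\
u;(\pi_1\cdot(\pi_2\cdot\rho^-))&\text{if }\pi'=\pi_1\otimes\pi_2 .
\end{cases}
\]
\end{defi}

Let $\id_A$ be the proof of $\vdash A^\perp,A$ defined as follows. For atoms it is the axiom, for units it is the unique proof, and for a binary connective it is $\id\otimes\id$ followed by the $\parr$ rule.

\begin{lem}\label{lem:cut}
\begin{enumerate}
\item If $v$ is a reduction of the context of $\pi$, then $(v;\pi)\cdot\rho\sim v;(\pi\cdot\rho)$, whatever the cut formula.
\item Cut respects equivalence in both arguments.
\item We have $\pi\cdot\id\sim\pi$.
\item If $\pi$ and $\rho$ are cut against two different members of the conclusion of $\sigma$, then $\pi\cdot(\rho\cdot\sigma)\sim\rho\cdot(\pi\cdot\sigma)$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove (1) and (2) together by induction on the cut formula, in the notation of the definition. For a reduction of $\Gamma$, statement (1) holds by definition. For a reduction $v$ of $\Delta$, we have $(v;\rho)^-=v;\rho^-$. By induction $v$ can be moved out of the smaller cuts, and it then commutes with $u$.

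Statement (2) for $\rho$ follows from Lemma~\ref{lem:inversion} and induction. An exchange move on $\pi$ that takes place within $u$, including its side proofs, is also an exchange move on $\pi\cdot\rho$. One within $\pi_1$ or $\pi_2$ is handled by induction. The remaining moves take a step on the context of $\pi_1$ or $\pi_2$ past the tensor inference, and these are handled by (1) for the smaller cuts.

For (3), use induction on the cut formula. By (1) we may assume that the last rule of $\pi$ introduces it. The cases of atoms and units are immediate. For a tensor, $\pi\cdot\id=\pi_1\cdot(\pi_2\cdot(\id\otimes\id))$, which by (1) is equivalent to $(\pi_1\cdot\id)\otimes(\pi_2\cdot\id)$. For a $\parr$, the cut is the $\parr$ rule applied to $\id\cdot(\id\cdot\pi^-)$.

For (4), use induction on the total size of the two cut formulas, and then on the total number of inferences. By (1), a last inference of $\pi$ or $\rho$ that does not introduce its cut formula can be moved out of both sides. The same holds for a last inference of $\sigma$ that has both cut formulas in the context of one premise. If $\sigma=\sigma_1\otimes\sigma_2$ has one cut formula in each context, both sides are equivalent to the tensor of two separate cuts.

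By symmetry, we may now assume that $\pi$ and $\sigma$ both end by introducing the formulas along which they are cut. If these are atoms, $\pi$ is an identity and (3) applies. Otherwise, use (1) to move the cut with $\rho$ into the appropriate premise of $\sigma$, and unfold the definition of the cut with $\pi$. On both sides, that cut becomes zero or two cuts on smaller formulas, which commute with the cut against $\rho$ by induction.
\end{proof}

Define the polymorphisms $A_1,\dots,A_k\to B_1,\dots,B_l$ to be the classes of proofs of
\[
\vdash A_k^\perp,\dots,A_1^\perp,B_1,\dots,B_l,
\]
and compose them by cut. By Lemma~\ref{lem:cut} this is a planar polycategory, since its associativity and interchange laws are instances of (4). Lists are represented by Lemma~\ref{lem:inversion}, naturally by Lemma~\ref{lem:cut}(1). We obtain a linearly distributive category $\cP$. The object $A^\perp$ is dual to $A$ on both sides, with all units and counits given by $\id_A$. The two duality functors coincide, because both just reread a cyclic sequent, and the de Morgan laws hold as equalities. So $\cP$ is cyclic $*$-autonomous.

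Computing a cut takes one recursive call for each subformula of the cut formula. Every intermediate result is a cut-free proof of a sequent of polynomial size. Terms can therefore be evaluated in polynomial time, which proves part (1) of the theorem.

\subsection{Interpreting proofs}

Fix a linear order on the conclusion $\Gamma$ of a proof, compatible with its cyclic order. Every sequent of the proof inherits a linear order. If there are atoms, let the members of $\Gamma$ be objects of $\SA(\Sigma)$ or $\Cy(\Sigma)$. We then consider only \emph{well-indexed} proofs, in which each axiom joins some $p_k$ to a $p_{k+1}$ on its right. Exchange moves preserve axioms, so they preserve this property.

We define a morphism $\sem\pi$ from $1$ to the $\parr$ of $\Gamma$. By Mac Lane's theorem we may suppress the associators and unitors of $\parr$, and we identify a list with its $\parr$. The axioms denote $\eta$ and $\id_1$. The rules for $\parr$ and $\bot$ leave the denotation unchanged. With respect to the linear order, a tensor inference has at least one of the two forms
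\[
\frac{\vdash\Gamma_1,A,\Gamma_2\qquad\vdash B,\Delta}{\vdash\Gamma_1,A\otimes B,\Delta,\Gamma_2}
\qquad\qquad
\frac{\vdash\Delta,A\qquad\vdash\Gamma_1,B,\Gamma_2}{\vdash\Gamma_1,\Delta,A\otimes B,\Gamma_2}
\]
and we regard the premise containing $\Delta$ as the side premise. In the first form, if the side premise denotes $\beta$, we compose the denotation of the other premise with $\id\parr r_\beta\parr\id$, where
\[
r_\beta:\ A\cong A\otimes1\xrightarrow{\ \id\otimes\beta\ }A\otimes(B\parr\Delta)\longrightarrow(A\otimes B)\parr\Delta .
\]
The second form is the mirror image. Both forms apply exactly when the premises are $\vdash\Gamma,A$ and $\vdash B,\Delta$. They then agree, by naturality, the triangle axioms, and the pentagon for $(\Gamma\parr A)\otimes(B\parr\Delta)$.

Bifunctoriality of $\parr$ and naturality of the distributors give the following property.
\begin{quote}
$(*)$ Applying a morphism to an interval in the context of a premise, before an inference, has the same effect as applying it to that interval after the inference.
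\end{quote}

\begin{lem}\label{lem:sound}
If $\pi\sim\pi'$, then $\sem\pi=\sem{\pi'}$.
\end{lem}
\begin{proof}
Exchange moves involving $\parr$ or $\bot$ do not change the denotation. Consider two tensor inferences, with $s$ directly above $t$, and let $A$ be the component of $t$ in the conclusion of $s$. If the side premise of $s$ does not contain $A$, then $s$ applies a morphism to an interval in a context of $t$, and $(*)$ applies.

Suppose that the side premise of $s$ contains $A$. If $s$ lies in the side premise of $t$, then $A$ is at an end of the conclusion of $s$. So $s$ has both forms, and passing to the other form brings us back to the first case. If $s$ lies in the other premise of $t$, then after the exchange $t$ acts on an interval in the side context of $s$, and $(*)$ applies with the roles reversed.
\end{proof}

In $\cP$, the morphism $r_\beta$ is the cut of $\beta$ with $\id_A\otimes\id_B$. By parts (1) and (3) of Lemma~\ref{lem:cut}, composing with it performs the tensor inference. Hence the value of $\sem\pi$ in $\cP$ corresponds to the class of $\pi$ under the bijections of Lemma~\ref{lem:inversion}. With Lemma~\ref{lem:sound}, this proves part (2) of the theorem.

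\subsection{Faithfulness}

\begin{lem}\label{lem:full}
Every morphism $1\to B$ of $\SA(\Sigma)$ or $\Cy(\Sigma)$ is denoted by a well-indexed proof of $\vdash B$.
\end{lem}
\begin{proof}
We show by induction on a term $f:A\to B$ that, for every well-indexed proof $\pi$ of $\vdash\Gamma,A,\Delta$, the morphism $(\id\parr f\parr\id)\circ\sem\pi$ is denoted by a well-indexed proof. The lemma is the case $\pi=\mathbf 1$. Identities and composites are immediate. For $f=f_1\parr f_2$, and for the associators and unitors of $\parr$, use Lemma~\ref{lem:inversion}.

In the remaining cases we use a second induction, on the number of inferences of $\pi$. If $\pi$ is equivalent to a proof whose last inference does not introduce $A$, we apply this induction to the premise containing $A$ and conclude by $(*)$. So we may assume that $\pi$ ends by introducing $A$. If $A$ is a tensor, we may also assume that each premise ends by introducing its component, since any other last inference of a premise could be moved below the tensor.
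\begin{itemize}
\item For $f=f_1\otimes f_2$, apply the first induction to the two premises, and use naturality of the distributors.
\item For a unitor $X\otimes1\to X$, the second premise is $\mathbf 1$. By a triangle axiom, the tensor inference with side proof $\mathbf 1$ denotes the inverse unitor. So the first premise is the required proof. For the inverse unitor, add such an inference. The left unitor is symmetric.
\item For an associator of $\otimes$, the proof is $(\pi_1\otimes\pi_2)\otimes\pi_3$ or $\pi_1\otimes(\pi_2\otimes\pi_3)$, and we take the other bracketing. For a distributor, the proof ends with a $\parr$ inference above a tensor inference, and we perform the tensor on the appropriate component first and the $\parr$ afterwards. In each case, naturality and the triangle axioms let us insert the denotations of the side premises first. What remains of the two morphisms to be compared is a pair of parallel formal composites of associators and distributors, and these are equal.
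\item For $\eta$, the proof is $\mathbf 1$. Replace it by an axiom followed by the $\parr$ rule.
\item For $\varepsilon:p_{k+1}\otimes p_k\to\bot$, the proof is a tensor of two axioms. The side axiom denotes $\eta:1\to p_k\parr p_{k+1}$. By a snake equation, $r_\eta$ or its mirror image, followed by $\varepsilon$, is an identity. So the required proof is the other axiom followed by the $\bot$ rule.\qedhere
\end{itemize}
\end{proof}

Let $f,g:1\to B$ have the same image in $\cP$. By Lemma~\ref{lem:full} we can write $f=\sem\pi$ and $g=\sem{\pi'}$. Their images are the classes of $\pi$ and $\pi'$, so $\pi\sim\pi'$, and $f=g$ by Lemma~\ref{lem:sound}. A duality $A'\dashv A$ puts the morphisms $A\to B$ in bijection with the morphisms $1\to A'\parr B$, and the functor to $\cP$ preserves this bijection. This proves part (3), and completes the proof of Theorem~\ref{thm:coherence}.

\end{document}
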